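\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tw}[1]{\textup{\textsf{tw}}(#1)}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title{On Layered Partitions of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph of bounded tree-width and bounded degree has a tree-partition of bounded width. That is, it is contained in $T\boxtimes K_\omega$ for some tree $T$ and bounded $\omega$. We prove that bounded degree gives no such simplification for products $H\boxtimes P\boxtimes K_\omega$, where $P$ is a path. First, for every $\omega$ we construct a planar graph with maximum degree $3$ that forces $H$ to have tree-width at least $3$. This answers a question of Dujmovi\'c, Joret, Micek, Morin and Wood. It shows that the tree-width bound in the Planar Graph Product Structure Theorem is optimal even for subcubic graphs, and that the recent bound for minor-closed classes of graphs with bounded degree is optimal too. Second, for all $t\geq2$ and $\omega$, we construct a subcubic graph with row tree-width $t$ that forces $H$ to have tree-width at least $t$. Third, we construct subcubic graphs with layered tree-width $1$ and unbounded row tree-width.
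\end{abstract}

\keywords{graph, tree-partition, product structure, planar graph, layered tree-width}

\maketitle

\section{Introduction}

Let $G$ and $H$ be graphs\footnote{Graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most $3$. A graph is \emph{contained} in $G$ if it is isomorphic to a subgraph of $G$. The strong product is denoted by $\boxtimes$, and tree-width by $\tw{G}$. See \cite{Diestel} for undefined terms.}. An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into \emph{bags} indexed by $V(H)$, such that the ends of each edge of $G$ are in one bag or in two bags with adjacent indices. If $H$ is a tree, then it is a \emph{tree-partition}, a notion due to Seese \cite{Seese} and Halin \cite{Halin}. A referee of the paper by Ding and Oporowski \cite{DO} showed that every graph with tree-width $k$ and maximum degree $\Delta$ has a tree-partition with bags of size $O(k\Delta)$. Wood \cite{Wood} proved that this bound has the right order; see \cite{DKKW} for recent refinements.

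Much of the later work on partitions combines them with layerings. A \emph{layering} of $G$ is a function $\lambda:V(G)\to\mathbb Z$ with $|\lambda(v)-\lambda(w)|\leq1$ for each edge $vw$. The \emph{layered width} of a set of vertices is the largest number of its elements with the same value of $\lambda$. Thus $G$ is contained in $H\boxtimes P\boxtimes K_\omega$ for some path $P$ if and only if $G$ has a layering and an $H$-partition whose bags have layered width at most $\omega$. Three parameters arise:
\begin{itemize}
\item the \emph{row tree-width} of $G$ is the least tree-width of a graph $H$ such that $G$ is contained in $H\boxtimes P$ for some path $P$;
\item the \emph{layered tree-width} of $G$ is the least $k$ such that $G$ has a layering and a tree decomposition whose bags have layered width at most $k$ \cite{DMW17,Shahrokhi};
\item the \emph{layered path-width} is defined likewise with path decompositions \cite{BDDEW}.
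\end{itemize}
Dujmovi\'c et al.~\cite{DJMMUW} proved that every planar graph is contained in $H\boxtimes P\boxtimes K_3$ with $\tw H\leq3$. This Planar Graph Product Structure Theorem settled, for planar graphs, problems on queue layouts \cite{DJMMUW} and nonrepetitive colourings \cite{DEJWW} that tree-partitions had settled for graphs of bounded tree-width. The same authors showed that $3$ cannot be replaced by $2$, whatever the size of the complete factor. Their examples rely on vertices of large degree.

What does bounded degree give in the layered setting? Without layers it does two things: it turns a tree decomposition into a partition, and it reduces the tree-width of $H$ to $1$. Dujmovi\'c, Hickingbotham, Morin and Wood \cite{DHMW} recently proved a result of this kind with layers. For every graph $X$ and integer $\Delta$ there exists $\omega$ such that every $X$-minor-free graph with maximum degree at most $\Delta$ is contained in $H\boxtimes P\boxtimes K_\omega$ with $\tw H\leq3$. On the other hand, Dujmovi\'c, Joret, Micek, Morin and Wood \cite{DJMMW} proved that $H$ cannot be a tree, even for planar graphs with maximum degree $5$. They asked whether tree-width $2$ suffices for planar graphs of bounded degree. We show that it does not.

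\begin{theorem}\label{thm:Planar}
For every integer $\omega\geq1$ there is a subcubic planar graph that is not contained in $H\boxtimes P\boxtimes K_\omega$ for any path $P$ and any graph $H$ with $\tw H\leq2$.
\end{theorem}

Theorem~\ref{thm:Planar} is proved in Section~\ref{sec:Planar}. It completes a dichotomy. Fix a proper minor-closed class and an integer $\Delta\geq3$. Let $t$ be the least integer such that, for some $\omega$, each graph in the class with maximum degree at most $\Delta$ is contained in $H\boxtimes P\boxtimes K_\omega$ with $\tw H\leq t$. If the class excludes a planar graph, then it has bounded tree-width \cite{RS}, and so $t\leq1$. Otherwise $t=3$, by Theorem~\ref{thm:Planar} and \cite{DHMW}.

Outside minor-closed classes, bounded degree need not reduce the tree-width of $H$ at all.

\begin{theorem}\label{thm:General}
For all integers $t\geq2$ and $\omega\geq1$ there is a subcubic graph with row tree-width $t$ that is not contained in $H\boxtimes P\boxtimes K_\omega$ for any path $P$ and any graph $H$ with $\tw H<t$.
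\end{theorem}

Theorem~\ref{thm:General} is proved in Section~\ref{sec:General}. One could still hope that bounded degree turns a layered tree decomposition into a layered $H$-partition, for some $H$ of bounded tree-width. Bose et al.~\cite{BDJMW} showed that layered tree-width does not bound row tree-width, but their graphs have very large degree. The next theorem settles the bounded-degree case.

\begin{theorem}\label{thm:Layered}
For every integer $t\geq1$ there is a subcubic graph with layered tree-width $1$, layered path-width at most $2$, and row tree-width greater than $t$.
\end{theorem}

Theorem~\ref{thm:Layered} is proved in Section~\ref{sec:Layered}. The bound $2$ is optimal, since graphs with layered path-width $1$ are planar \cite{BDDEW}.

The usual way to raise the tree-width of $H$ is to add a dominant vertex \cite{DJMMUW,Campbell}. The main tool in all three proofs is a substitute for a dominant vertex that has bounded degree. It is constructed in Section~\ref{sec:Cones}.

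\section{Thin Decompositions}\label{sec:Thin}

The lower bounds use only one property of a layering, namely that a ball of radius $r$ meets at most $2r+1$ layers. A set $S\subseteq V(G)$ is \emph{$c$-thin} if every ball of radius $r$ in $G$ contains at most $c(r+1)$ vertices of $S$, for all $r\geq0$.

We call the vertices of $H$ \emph{nodes}. It is convenient to let each vertex of $G$ be in a few bags, as in the $H$-decompositions of Diestel and K\"uhn \cite{DK}. For integers $t\geq0$ and $c\geq1$, a \emph{$(t,c)$-decomposition} of $G$ is a pair $(H,\phi)$, where $H$ is a connected chordal graph with $\tw H\leq t$, such that:
\begin{itemize}
\item for each vertex $v$ of $G$, $\phi(v)$ is a non-empty connected set of at most $c$ nodes,
\item $\phi(v)\cap\phi(w)\neq\emptyset$ for each edge $vw$ of $G$, and
\item for each node $a$, the set $V_a:=\{v:a\in\phi(v)\}$ is $c$-thin.
\end{itemize}
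For a subgraph $F$ of $G$, let $\phi(F):=\bigcup_{v\in V(F)}\phi(v)$. For $K\subseteq V(H)$, let $V_K:=\bigcup_{a\in K}V_a$, which is $c|K|$-thin.

We use the following observations freely. Restricting $\phi$ to a subgraph $F$ gives a $(t,c)$-decomposition of $F$. If $F$ is connected, then $\phi(F)$ is a connected set of at most $c|V(F)|$ nodes, and $H$ may be replaced by $H[\phi(F)]$ in this restriction. If $F$ is connected and avoids $V_K$, then $\phi(F)$ lies in one component of $H-K$.

\begin{lemma}\label{lem:Transfer}
Let $G$ be a graph with maximum degree at most $\Delta$ that is a minor of a graph $G'$, with branch sets of size at most $\beta$. Suppose that $G'$ is contained in $H\boxtimes P\boxtimes K_\omega$, where $\tw H\leq t$ and $t\geq1$. Then $G$ has a $(t,\,4\beta\omega(\Delta+1))$-decomposition.
\end{lemma}

\begin{proof}
By adding edges, assume that $H$ is connected and chordal. Let $X_v$ be the branch set of $v$. Form $X_v^+$ from $X_v$ by adding, for each neighbour $w$ of $v$, one vertex of $X_w$ with a neighbour in $X_v$. Let $\phi(v)$ be the projection of $X_v^+$ to $H$. Then $\phi(v)$ is connected, $|\phi(v)|\leq\beta+\Delta$, and adjacent vertices have intersecting images.

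Fix a vertex $u$ of $G$ and a vertex $x\in X_u$. If $\dist_G(u,v)\leq r$, then each vertex of $X_v^+$ is at distance less than $\beta(r+2)$ from $x$ in $G'$. So these sets $X_v^+$ together meet at most $4\beta(r+1)$ layers. Each layer has at most $\omega$ vertices that project to a given node, and each vertex of $G'$ is in at most $\Delta+1$ sets $X_v^+$. The thinness condition follows.
\end{proof}

We need some standard facts about chordal graphs. Part (a) below is due to Dirac \cite{Dirac}. Part (b) is the Helly property for subtrees, applied to a tree decomposition whose bags are cliques. For part (c), see \cite{DMW05,KP}.

\begin{lemma}\label{lem:Chordal}
Let $H$ be a connected chordal graph with $\tw H\leq t$, where $t\geq1$.
\begin{enumerate}
\item[(a)] Every minimal set that separates two given non-adjacent nodes is a clique.
\item[(b)] For every family of pairwise intersecting connected sets of nodes, some clique meets every member. If $H$ is a tree, then some node is in every member.
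\item[(c)] Let $L$ be the set of nodes at distance $j$ from a node $a$. Then $\tw{H[L]}\leq t-1$. If $D$ is a component of the subgraph induced by the nodes at distance greater than $j$ from $a$, then its neighbourhood $N(D)$ is a clique contained in $L$.
\end{enumerate}
\end{lemma}

A \emph{binary tree} always means a complete rooted binary tree with left and right children. A \emph{ray} is a path from the root to a leaf. Given $t$ and $c$, let $q:=c(t+1)$, and let $d=d(t,c)$ be a positive integer with
$$\sum_{j\geq d}q(j+1)2^{-j}\leq\tfrac14 .$$

\begin{lemma}\label{lem:Escape}
Let $(H,\phi)$ be a $(t,c)$-decomposition of $G$. Let $K$ be a set of at most $t+1$ nodes, and let $T$ be a binary tree in $G$ with root $u$. Then at most a quarter of the rays of $T$ contain a vertex of $V_K$ at depth at least $d$. If $\dist_H(K,\phi(u))\geq cd$, then at least three quarters of the rays avoid $V_K$.
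\end{lemma}

\begin{proof}
At most $q(j+1)$ vertices of $V_K$ are at depth $j$, and each is in a $2^{-j}$ fraction of the rays. This proves the first claim. Suppose that $v\in V_K$ is at depth less than $d$. Then the image of the $uv$-path in $T$ is a connected set of at most $cd$ nodes that meets $K$. Hence $\dist_H(K,\phi(u))<cd$. The second claim follows.
\end{proof}

\section{Cones}\label{sec:Cones}

Fix integers $t,c\geq1$ throughout this section. We construct two gadgets. The first is long in $G$ but short in $H$. A \emph{diamond} consists of two binary trees of the same height, with their leaves identified in left-to-right order. The two roots are its \emph{tips}.

\begin{lemma}\label{lem:Diamond}
In every $(t,c)$-decomposition $(H,\phi)$ of a diamond with tips $u$ and $v$, we have $\dist_H(a,b)\leq c2^{d+1}$ for all $a\in\phi(u)$ and $b\in\phi(v)$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the images of the vertices at depth less than $d$ in either tree. Then $|Z|\leq c2^{d+1}$, so it suffices to show that $a$ and $b$ are in the same component of $H[Z]$. Suppose not. Then $V(H)\setminus Z$ separates $a$ from $b$. By Lemma~\ref{lem:Chordal}(a), so does some clique $K$ disjoint from $Z$. Now $V_K$ has no vertex at depth less than $d$ in either tree. By Lemma~\ref{lem:Escape}, there is a leaf such that both rays ending at that leaf avoid $V_K$. These rays form a $uv$-path. Thus $a$ and $b$ are in one component of $H-K$, which is a contradiction.
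\end{proof}

The second gadget forces many vertices to be close together in $H$. Given $n\geq1$, let
$$m:=3q+1,\qquad \ell:=2m(m-1)n,\qquad R:=10\ell^2 .$$
Draw the $m\times m$ grid in the plane, with each vertex a disc and each edge a bundle of $n$ parallel strands. Place a \emph{terminal} on each strand, so there are $\ell$ terminals. The $n$ terminals on one edge of the grid form a \emph{gate}.

For each grid vertex $z$, and each terminal $x$ on an edge incident to $z$, add a binary tree $T_{z,x}$ of height $R$ rooted at $x$. These trees are disjoint except for their roots. Draw the trees $T_{z,x}$ growing inwards in the disc $z$, with the vertices at depth $j$ on the $j$-th of $R$ concentric circles. For $1\leq j\leq R$, join all the vertices on the $j$-th circle by a path $Q_{z,j}$ that follows the circle. Start all these paths at the same radius of the disc, chosen between two trees. This orders the trees in the disc, and their rays, from left to right.

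The graph formed by the trees $T_{z,x}$ and the paths $Q_{z,j}$ is planar. An \emph{$n$-frame} is this graph, or any graph obtained from it by replacing some edges of the paths $Q_{z,j}$ by paths of length at most $2\ell$.

\begin{lemma}\label{lem:Frame}
For every $(t,c)$-decomposition $(H,\phi)$ of an $n$-frame, there is a clique $K$ of $H$ and a gate $X$ such that $\dist_H(K,\phi(x))<cd$ for all $x\in X$.
\end{lemma}

\begin{proof}
Before any edge is subdivided, the terminals and their children induce a connected graph on $5\ell$ vertices. So any two terminals of the frame are at distance at most $5\ell\cdot2\ell=R$. Every vertex is within distance $R+2\ell<2R$ of a terminal. Thus the frame has radius less than $3R$, and $|V_K|\leq3qR$ for each clique $K$.

Suppose that the lemma is false, and consider a clique $K$. Call a grid vertex $z$ \emph{blocked} if $V_K$ meets each of $Q_{z,1},\dots,Q_{z,R}$. At most $3q<m$ grid vertices are blocked. So some row and some column contain no blocked vertex. Call their union the \emph{cross} of $K$.

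For each vertex $z$ of the cross, choose a path $Q_{z,j}$ that avoids $V_K$. For each edge $zz'$ of the cross, our supposition gives a terminal $x$ on $zz'$ with $\dist_H(K,\phi(x))\geq cd$. By Lemma~\ref{lem:Escape}, we may choose a ray of $T_{z,x}$ and a ray of $T_{z',x}$ that avoid $V_K$. Let $C_K$ be the union of the chosen paths and rays. Every ray of $T_{z,x}$ meets every path $Q_{z,j}$. Hence $C_K$ is connected.

For any cliques $K$ and $K'$, the two crosses share a grid vertex $z$. Then $C_K$ contains a path $Q_{z,j}$, and $C_{K'}$ contains a ray of some $T_{z,x}$. So $C_K$ and $C_{K'}$ intersect. By Lemma~\ref{lem:Chordal}(b), some clique $K$ meets $\phi(C_{K'})$ for every clique $K'$. In particular, $K$ meets $\phi(C_K)$. This is impossible since $C_K$ avoids $V_K$.
\end{proof}

Let $F$ be a connected graph, and let $U$ be a set of $n$ vertices of $F$. A \emph{cone over $(F,U)$} is a graph that is the union of:
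\begin{itemize}
\item an $n$-frame,
\item a copy of $F$ for each gate, and
\item for each gate, $n$ diamonds whose tips match the terminals of that gate with the vertices of $U$ in the corresponding copy of $F$.
\end{itemize}
The diamonds may have any heights, and they may overlap the frame. Let $\rho_0:=cd+c2^{d+1}$. Note that $\rho_0$ depends only on $t$ and $c$.

\begin{lemma}\label{lem:Cone}
For every $(t,c)$-decomposition $(H,\phi)$ of a cone over $(F,U)$, there is a node $a$ and one of the copies of $F$, such that for each vertex $u\in U$ of this copy, every node of $\phi(u)$ is within distance $\rho_0$ of $a$.
\end{lemma}

\begin{proof}
Take $K$ and $X$ from Lemma~\ref{lem:Frame}, and let $a\in K$. Then $\dist_H(a,\phi(x))\leq cd$ for all $x\in X$. Apply Lemma~\ref{lem:Diamond} to the diamonds of the gate $X$.
\end{proof}

\section{Lower Bound for Trees}\label{sec:Trees}

To obtain a contradiction from Lemma~\ref{lem:Cone}, we need graphs whose image cannot stay near one node. A graph $G$ is \emph{$\rho$-deep} for $(t,c)$ if, for every $(t,c)$-decomposition $(H,\phi)$ of $G$ and every node $a$, some vertex $v$ of $G$ satisfies
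$$\dist_H(a,\phi(v))\geq\dist_H(a,\phi(G))+\rho .$$
The graph $K_1$ is $0$-deep, and every graph that contains a $\rho$-deep graph is $\rho$-deep.

\begin{lemma}\label{lem:Deep}
Let $t,c,\Delta,N\geq1$, and let $c':=tcN(\Delta+1)^N$. Let $G$ be a graph with maximum degree at most $\Delta$. Let $J$ be a connected subgraph of $G$ with no $(t-1,c')$-decomposition. Suppose that each vertex $v$ of $J$ is in a connected subgraph $F_v$ of $G$ that has at most $N$ vertices and is $\rho$-deep for $(t,c)$. Then $G$ is $(\rho+1)$-deep for $(t,c)$.
\end{lemma}

\begin{proof}
Let $(H,\phi)$ be a $(t,c)$-decomposition of $G$, and let $a$ be a node. Let $j:=\dist_H(a,\phi(G))$. Let $L$ and $L^+$ be the sets of nodes at distance exactly $j$ and greater than $j$ from $a$. If $\phi(F_v)\subseteq L^+$ for some $v$, then we are done since $F_v$ is $\rho$-deep. Now suppose that each $\phi(F_v)$ meets $L$.

Since $H[L]$ is chordal, $L$ can be ordered so that each node $b$ forms a clique $K_b$ with its earlier neighbours in $L$. By Lemma~\ref{lem:Chordal}(c), $|K_b|\leq t$. Define $f:L\cup L^+\to L$ to be the identity on $L$, and to send each component $D$ of $H[L^+]$ to the last node of the clique $N(D)$. Then $f$ sends adjacent nodes to equal or adjacent nodes. Moreover, if $f$ sends $D$ to $b$, then $N(D)\subseteq K_b$.

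For $v\in V(J)$, let $\psi(v):=f(\phi(v))$. This is a connected set of at most $c$ nodes, and adjacent vertices have intersecting images. Say $b\in\psi(v)$. Then $\phi(v)$ contains $b$, or meets a component $D$ with $N(D)\subseteq K_b$. Since $\phi(F_v)$ is connected and meets $L$, in both cases $\phi(F_v)$ meets $K_b$. So $v$ is at distance less than $N$ from the $tc$-thin set $V_{K_b}$ in $G$.

Hence a ball of radius $r$ in $J$ contains at most $tc(r+N)(\Delta+1)^N\leq c'(r+1)$ vertices $v$ with $b\in\psi(v)$. Thus $(H[\psi(J)],\psi)$ is a $(t-1,c')$-decomposition of $J$, which is a contradiction.
\end{proof}

The \emph{pyramid} $\Pi_h$ is obtained from the binary tree of height $h$ by joining the vertices at each depth $j$, from left to right, by a path $Q_j$. It is planar and has maximum degree at most $5$.

\begin{lemma}\label{lem:DeepPyramid}
Let $t\geq1$. Suppose that for every $c'$, some pyramid has no $(t-1,c')$-decomposition. Then for all $c$ and $\rho$, some pyramid is $\rho$-deep for $(t,c)$.
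\end{lemma}

\begin{proof}
We use induction on $\rho$. Say $\Pi_h$ is $\rho$-deep. Define $c'$ as in Lemma~\ref{lem:Deep} with $\Delta=5$ and $N=|V(\Pi_h)|$. Choose $\Pi_{h'}$ with no $(t-1,c')$-decomposition. In $\Pi_{h+h'}$, the vertices at depth at most $h'$ induce $\Pi_{h'}$, and each of them is the root of a copy of $\Pi_h$. By Lemma~\ref{lem:Deep}, $\Pi_{h+h'}$ is $(\rho+1)$-deep.
\end{proof}

Subdivided pyramids are the graphs used in \cite{DJMMW} to show that $H$ cannot be a tree. We need a version of that result for thin decompositions, and we give a direct proof.

\begin{lemma}\label{lem:Tree}
For every $c$, some pyramid has no $(1,c)$-decomposition.
\end{lemma}

\begin{proof}
Let $d:=d(1,c)$ and $k:=c(d+1)$ and $s:=4c$. If $2^h>c'(h+1)$, then $\Pi_h$ has no $(0,c')$-decomposition. So by Lemma~\ref{lem:DeepPyramid}, some pyramid $\Pi_g$ is $4k$-deep for $(1,c)$. Choose an integer
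$$y>g+d+s^{3k+1}(g+s+2).$$
Suppose that $G:=\Pi_{2y}$ has a $(1,c)$-decomposition $(H,\phi)$. Then $H$ is a tree.

If $K$ is a set of at most two nodes, then $|V_K|\leq2c(2y+1)<s(y+1)$. So one of $Q_y,\dots,Q_{2y}$ has fewer than $s$ vertices in $V_K$. Fix such a path $Q^K$. The components of $Q^K-V_K$ are called \emph{$K$-segments}. There are at most $s$ of them. Lemma~\ref{lem:Escape} implies:
\begin{itemize}
\item[$(\ast)$] If $u$ has depth at most $y$ and $\dist_H(K,\phi(u))\geq cd$, then at least three quarters of the descendants of $u$ in $Q^K$ are in the same component of $G-V_K$ as $u$.
\end{itemize}

\textbf{Step 1.} Consider the subgraphs $Q_j\cup P$, where $d\leq j\leq y-g$ and $P$ is the part of a ray at depth at least $d$. They are connected and pairwise intersect. By Lemma~\ref{lem:Chordal}(b), there is a node $a$ such that $V_a$ meets all of them. By Lemma~\ref{lem:Escape}, some such $P$ avoids $V_a$. Thus there is a vertex $v_j\in V_a\cap V(Q_j)$ whenever $d\leq j\leq y-g$.

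\textbf{Step 2.} The copy of $\Pi_g$ rooted at $v_j$ contains a vertex $w_j$ with $\dist_H(a,\phi(w_j))\geq4k$. Let $a=a_0,a_1,a_2,\dots$ be the shortest path in $H$ from $a$ to $\phi(w_j)$. We bound the number of possibilities for its first $3k+1$ nodes as $j$ varies.

Let $i<3k$. By $(\ast)$, $w_j$ is connected to an $\{a_i\}$-segment in $G-V_{a_i}$. This segment determines the component of $H-a_i$ that contains $\phi(w_j)$, and so it determines $a_{i+1}$. Thus, given $a_i$, there are at most $s$ possibilities for $a_{i+1}$. By the choice of $y$, there is a set $\mathcal J$ of more than $s(g+s+2)$ indices $j$ that all give the same nodes $a_0,\dots,a_{3k}$. Let $K:=\{a_k,a_{3k}\}$.

\textbf{Step 3.} For $j\in\mathcal J$, let $I_j$ be the set of descendants of $v_j$ in $Q^K$. Each $I_j$ induces a subpath of $Q^K$, and the numbers $|I_j|$ are distinct powers of $2$.

Since $H$ is a tree, the downward path from $v_j$ to $w_j$ has three vertices whose images contain $a_0$, $a_{2k}$ and $a_{4k}$ respectively. These images are at distance at least $k-c=cd$ from $K$, and they lie in distinct components of $H-K$. Each of the three vertices has at least $2^{-g}|I_j|$ descendants in $Q^K$, all of which are in $I_j$. By $(\ast)$, each is connected in $G-V_K$ to a $K$-segment that has at least $|I_j|/(s2^{g+1})$ vertices in $I_j$.

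These three segments are distinct, and they all meet $I_j$. So the middle one is contained in $I_j$. Its number of vertices $\sigma$ therefore satisfies
$$\sigma\leq|I_j|\leq s2^{g+1}\sigma .$$
For a given segment, at most $g+2+\log_2s$ indices $j$ satisfy these inequalities. Hence $|\mathcal J|\leq s(g+s+2)$, which is a contradiction.
\end{proof}

\section{Lower Bound for Planar Graphs}\label{sec:Planar}

Theorem~\ref{thm:Planar} follows quickly from the next result.

\begin{lemma}\label{lem:Planar}
For every $c$ there is a planar graph with maximum degree at most $5$ and no $(2,c)$-decomposition.
\end{lemma}

\begin{proof}
Define $d$, $\rho_0$ and frames with $t=2$. By Lemmas~\ref{lem:DeepPyramid} and~\ref{lem:Tree}, some pyramid $\Pi_h$ is $(\rho_0+cd)$-deep for $(2,c)$. Let $U$ be the set of its $n:=2^h$ vertices at depth $h$.

Start with the unsubdivided $n$-frame, drawn as in Section~\ref{sec:Cones}. In each disc, the interior of the last circle is empty. For each gate $X$, choose one end $z$ of its grid edge. The leaves of the trees $T_{z,x}$ with $x\in X$ occupy $n$ consecutive intervals of the last circle of $z$. For each $x\in X$, complete $T_{z,x}$ to a diamond by drawing a second binary tree inside this circle, in the sector determined by the leaves of $T_{z,x}$. Identify the $n$ new tips, in order, with the set $U$ in a new copy of $\Pi_h$, drawn further towards the centre.

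Distinct gates use disjoint sectors, so the resulting graph $G$ is planar. Terminals have degree $4$, and every other vertex has degree at most $5$. Moreover, $G$ is a cone over $(\Pi_h,U)$.

Suppose that $G$ has a $(2,c)$-decomposition $(H,\phi)$. Take a node $a$ and a copy of $\Pi_h$ from Lemma~\ref{lem:Cone}. Some vertex $v$ of this copy satisfies $\dist_H(a,\phi(v))\geq\rho_0+cd$. Among the components of the subgraph induced by the nodes at distance greater than $\rho_0$ from $a$, let $D$ be the one containing $\phi(v)$. By Lemma~\ref{lem:Chordal}(c), $K:=N(D)$ is a clique whose nodes are at distance $\rho_0$ from $a$. Thus $\dist_H(K,\phi(v))\geq cd$. By Lemma~\ref{lem:Escape}, some downward path from $v$ to a vertex $u\in U$ avoids $V_K$. Hence $\phi(u)\subseteq V(D)$, which contradicts the choice of $a$ and of the copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Planar}]
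Let $G$ be the graph from Lemma~\ref{lem:Planar} with $c:=120\omega$. Replace each vertex $v$ by a path on $\deg(v)$ vertices. Attach the edges at $v$ to distinct vertices of this path, in their cyclic order. We obtain a subcubic planar graph $G'$ that contains $G$ as a minor with branch sets of size at most $5$. By Lemma~\ref{lem:Transfer} with $\beta=\Delta=5$, the graph $G'$ has the required property.
\end{proof}

\section{General Lower Bound}\label{sec:General}

The remaining proofs need cones that have a good layering. A path is \emph{monotone} if the layering increases by exactly $1$ at each step from one end to the other.

Let $F$ be a connected graph with a layering $\lambda$ whose maximum value is $M$. Let $U$ be a set of $n$ vertices of $F$. The \emph{layered cone} over $(F,U)$ is defined as follows. Take the unsubdivided $n$-frame, and a disjoint copy of $(F,\lambda)$ for each gate. Match each gate with the set $U$ in its copy. Let $x_1,\dots,x_\ell$ be the terminals, and let $u_i$ be the partner of $x_i$.
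\begin{itemize}
\item Choose $\lambda(x_i)\in\{M+2i,M+2i+1\}$ with the same parity as $\lambda(u_i)$.
\item Join $u_i$ to $x_i$ by a new diamond whose trees have height $\frac12(\lambda(x_i)-\lambda(u_i))$. Extend $\lambda$ so that its shortest tip-to-tip paths are monotone.
\item Give each vertex at depth $j$ in $T_{z,x}$ the value $\lambda(x)+j$.
\item Replace each edge of $Q_{z,j}$ between distinct trees by a monotone path. Its length is less than $2\ell$.
\end{itemize}
The result is a cone over $(F,U)$ with a layering. The terminals have distinct values greater than $M$. Each vertex of $U$ gains two neighbours, and each vertex outside the copies of $F$ has degree at most $6$.

\begin{lemma}\label{lem:Row}
Every pyramid has row tree-width at most $2$. If $F$ has row tree-width at most $t$, where $t\geq2$, and $\lambda$ is a layering that witnesses this, then the layered cone over $(F,U)$ has row tree-width at most $t+1$.
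\end{lemma}

\begin{proof}
Consider a sequence of binary trees of equal height, in which all the vertices at each depth are joined from left to right by a path. Put each non-leaf vertex in the same bag as its left child. Number the bags $0,1,2,\dots$ in the order of their leaves. If an edge joins two bags, then their numbers are consecutive multiples of some power of $2$. Two dyadic intervals are nested or internally disjoint, so the graph of all such pairs is outerplanar. With the layering by depth, this proves the first claim.

In the layered cone, put all the terminals in one bag. It suffices to find an $H$-partition of each remaining component, with $\tw H\leq t$ and bags of layered width $1$. For the component inside a disc, use the above partition, and make the interior of each subdivided edge a new bag. This adds nodes with two adjacent neighbours, so the tree-width stays at most $2$.

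Each other component is a copy of $F$ together with pendant pieces of diamonds. Deleting the tips of a diamond leaves two smaller diamonds (possibly single vertices), and each is joined to the copy of $F$ by one edge. In each smaller diamond, put each non-leaf vertex of either tree in the same bag as its left child. This is a tree-partition whose bags are monotone paths. Adding these bags to the given partition of $F$ does not increase the tree-width beyond $t$.
\end{proof}

\begin{lemma}\label{lem:General}
For all $t\geq2$ and $c\geq1$ there is a connected graph with maximum degree at most $4t$, row tree-width at most $t$, and no $(t-1,c)$-decomposition.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=2$, apply Lemmas~\ref{lem:Tree} and~\ref{lem:Row}. Now assume the claim for $t$, and fix $c$. We construct connected graphs $F_i$ that are $i$-deep for $(t,c)$. Let $F_0:=J_0:=K_1$.

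Given $F_i$, define $c'$ as in Lemma~\ref{lem:Deep} with $\Delta=4t+2$ and $N=|V(F_i)|+1$. Let $J_{i+1}$ be the graph given by the claim for $t$ and $c'$. To obtain $F_{i+1}$, take a new copy of $F_i$ for each vertex $v$ of $J_{i+1}$, and join $v$ to one vertex of $J_i$ in that copy. Then $F_{i+1}$ has maximum degree at most $4t+2$, and it is $(i+1)$-deep by Lemma~\ref{lem:Deep}. The new edges are bridges. So by shifting the layering of each copy, we see that $F_{i+1}$ has row tree-width at most $t$.

Let $F:=F_{\rho_0+1}$, and let $G$ be the layered cone over $(F,V(F))$, both defined with respect to $t$ and $c$. Then $G$ has maximum degree at most $4t+4$. By Lemma~\ref{lem:Row}, $G$ has row tree-width at most $t+1$. Since $F$ is $(\rho_0+1)$-deep, Lemma~\ref{lem:Cone} shows that $G$ has no $(t,c)$-decomposition.
\end{proof}

It remains to reduce the degree. Let $G$ have maximum degree at most $\Delta$, and let $\mu:V(G)\to\mathbb Z$ satisfy $|\mu(v)-\mu(w)|\leq k$ for each edge $vw$. Replace each vertex $v$ by a path $v_1,\dots,v_\Delta$, and give $v_i$ the value $\Delta\mu(v)+i$. Attach the edges at $v$ to distinct vertices $v_i$. Whenever the values at the ends of an edge differ by at least $2$, replace that edge by a monotone path. We call the result the \emph{splitting} of $(G,\mu)$. It is subcubic, and the values form a layering of it. It contains $G$ as a minor with branch sets of size at most $(k+2)\Delta^2$.

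\begin{proof}[Proof of Theorem~\ref{thm:General}]
Let $\Delta:=4t$ and $c:=12\Delta^2\omega(\Delta+1)$. Let $G$ be the graph from Lemma~\ref{lem:General}. Take a layering $\lambda$ and an $H$-partition of $G$, with $\tw H\leq t$ and bags of layered width at most $1$. Let $G'$ be the splitting of $(G,\lambda)$.

Put $v_1,\dots,v_\Delta$ in the bag of $v$, and make the interior of each subdivided edge a new bag. Each bag has layered width at most $1$. Each new node has one neighbour or two adjacent neighbours. Since $t\geq2$, the graph $G'$ has row tree-width at most $t$. Lemma~\ref{lem:Transfer} with $\beta=3\Delta^2$ gives the lower bound, which also shows that the row tree-width equals $t$.
\end{proof}

\section{Lower Bound for Layered Tree-width $1$}\label{sec:Layered}

The terminals of a layered cone occupy layers that $F$ does not use. This lets us take cones repeatedly while keeping the layered path-width bounded. To show that the row tree-width grows, we use the following bound on weak colouring numbers. Given a linear order of $V(H)$, let $W_\rho(a)$ be the set of nodes $b$ such that $b$ is the least node of some $ab$-path of length at most $\rho$.

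\begin{lemma}[\cite{GKRSS}]\label{lem:Wcol}
If $\tw H\leq t$, then for every $\rho$ there is a linear order of $V(H)$ with $|W_\rho(a)|\leq\binom{\rho+t}{t}$ for every node $a$.
\end{lemma}

\begin{lemma}\label{lem:Layered}
For all $t,c\geq1$ there is a graph with maximum degree at most $6$, layered path-width at most $4$, and no $(t,c)$-decomposition.
\end{lemma}

\begin{proof}
Choose $p$ so large that $N:=2^p$ and $\rho:=\rho_0+c(p+1)$ satisfy $N>\binom{\rho+t}{t}$. Let $G_0$ be the binary tree of height $p$, with its leaves labelled $1,\dots,N$. Layer $G_0$ by height above the leaves. Copies of vertices keep their labels.

For $i=1,\dots,N$, choose $h_i$ with
\begin{equation}\label{eq:Height}
2^{h_i}>cN\big(h_i+|V(G_{i-1})|+1\big).
\end{equation}
Take a binary tree $B_i$ of height $h_i$. For each leaf, take a new copy of $G_{i-1}$, and join the leaf to one vertex in the highest layer of that copy. Call this graph $F_i$. Put the leaves of $B_i$ in the next layer, and let the layering increase by $1$ at each step towards the root of $B_i$. Let $U_i$ be the set of vertices of $F_i$ labelled $i$. Let $G_i$ be the layered cone over $(F_i,U_i)$.

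A vertex in the highest layer of $G_{i-1}$ has degree at most $3$ there, and it is not in the highest layer at any later stage. A labelled vertex is a tip of only one diamond. Thus $G_N$ has maximum degree at most $6$.

We claim that each $G_i$ has a path decomposition whose bags have layered width at most $4$, in which each labelled vertex is in some bag of layered width $1$. For $G_0$, use the rays from left to right. For $F_i$, concatenate the decompositions of the copies of $G_{i-1}$ from left to right, and add to each bag the ray of $B_i$ that leads to its copy. For $G_i$, begin by concatenating the decompositions of the copies of $F_i$, and add all the new terminals to every bag. So far each bag has gained vertices only in new layers, and at most one in each.

Now consider a new diamond with a tip $u\in U_i$. Choose a bag $B$ of layered width $1$ that contains $u$. Directly after $B$, insert the bags $B\cup V(P)$, where $P$ runs through the shortest tip-to-tip paths of the diamond from left to right. These bags have layered width at most $2$.

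Finally consider a disc of the new frame. Let $P_1,P_2,\dots$ be the rays of its trees from left to right. For each $j$ in turn, append the bag consisting of the new terminals and $V(P_j\cup P_{j+1})$. For each subdivided edge between $P_j$ and $P_{j+1}$, follow this bag by a copy of it to which that monotone path is added. These bags have layered width at most $4$. This proves the claim.

Suppose that $G_N$ has a $(t,c)$-decomposition $(H,\phi)$. Order $V(H)$ as in Lemma~\ref{lem:Wcol}, so that $|W_\rho(a)|<N$ for every node $a$. We choose nested subgraphs $G_N=G'_N\supseteq\dots\supseteq G'_0$, where $G'_i$ is one of the copies of $G_i$.

Given $G'_i$ with $i\geq1$, let $H_i:=H[\phi(G'_i)]$. By Lemma~\ref{lem:Cone}, there is a node $a_i$ of $H_i$ and a copy of $F_i$ in $G_i'$, such that the images of its vertices labelled $i$ are within distance $\rho_0$ of $a_i$ in $H_i$. This copy has radius at most $h_i+|V(G_{i-1})|$, and $V_{W_\rho(a_i)}$ is $cN$-thin. By \eqref{eq:Height}, one of its $2^{h_i}$ copies of $G_{i-1}$ avoids $V_{W_\rho(a_i)}$. Let $G'_{i-1}$ be that copy.

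Let $a$ be a node in the image of the root of $G'_0$. For each $i\in\{1,\dots,N\}$, the image of the leaf of $G'_0$ labelled $i$ is within distance $c(p+1)$ of $a$ in $H_i$. So $H_i$ contains a path from $a$ to $a_i$ of length at most $\rho$. Let $b_i$ be its least node. Then $b_i\in W_\rho(a)\cap W_\rho(a_i)$. By the choice of $G'_{i-1}$, we have $b_i\in\phi(G'_i)\setminus\phi(G'_{i-1})$. Thus $b_1,\dots,b_N$ are distinct, and $|W_\rho(a)|\geq N$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Layered}]
Let $\beta:=324$ and $c:=28\beta$. Take the graph $G$ from Lemma~\ref{lem:Layered}, with its layering $\lambda$ and its path decomposition. Within one layer, the pairs of vertices that share a bag form an interval graph with no clique on five vertices. Colour each of these interval graphs properly by $\chi:V(G)\to\{0,1,2,3\}$. Then $\mu:=4\lambda+\chi$ is injective on each bag, and it changes by at most $7$ along each edge.

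Let $G'$ be the splitting of $(G,\mu)$ with $\Delta=6$. It contains $G$ as a minor with branch sets of size at most $9\cdot6^2=\beta$. By Lemma~\ref{lem:Transfer} with $\omega=1$, the row tree-width of $G'$ is greater than $t$.

Replace each vertex $v$ by $v_1,\dots,v_6$ in every bag that contains it. Each bag now has layered width $1$. For each subdivided edge, let $P$ be the monotone path that replaced it, and choose one of these bags $B$ that contains both ends of $P$. Attaching $V(P)$ to $B$ as a leaf bag, for each $P$, gives a tree decomposition of $G'$ whose bags have layered width $1$. Inserting $B\cup V(P)$ directly after $B$ instead gives a path decomposition whose bags have layered width at most $2$.
\end{proof}

\end{document}
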